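\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathbf M}
\newcommand{\U}{\mathbf U}
\newcommand{\BL}{\mathbf{BL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hyp}[1]{$(\mathbf H_{#1})$}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Regional optimal control problems with junctions:\\ the maximal solution and the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
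\maketitle

\begin{abstract}
Barles, Briani and Chasseigne described the extremal Ishii solutions of the Bellman Equation for two regions separated by a smooth hypersurface. We allow corners, edges and junctions of any codimension, still with controllability in the normal directions only. We prove that: $(i)$ the maximal solution is continuous and is characterized by a comparison result; $(ii)$ it is a value function for all data if and only if the junctions satisfy a geometric condition, which always holds in the plane, and we then identify the regular strategies; $(iii)$ the vanishing viscosity method converges to a value function. This limit can differ from the maximal solution already for a right-angled corner, and convergence can fail for a Lipschitz interface. These results answer two questions of Barles and Chasseigne.
\end{abstract}

\noindent{\bf Key-words}: Optimal control, discontinuous dynamic, stratification, Bellman Equation, vanishing viscosity.\\
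{\bf AMS Class. No}: 49L20, 49L25, 35F21, 35B25.

\section{Introduction}

In a regional control problem, $\R^N$ is divided into open sets $\Omega_i$, each with its own dynamic $b_i$ and running cost $l_i$. For a horizon $T$ and a final cost $g$, the Bellman Equation is
\begin{equation}\label{HJ}
u_t+H_i(x,t,Du)=0\ \text{ in }\Omega_i\times(0,T),\qquad u(\cdot,0)=g,
\end{equation}
where $H_i(x,t,p)=\sup_{\alpha\in A_i}\{-b_i(x,t,\alpha)\cdot p-l_i(x,t,\alpha)\}$. Set $I(x)=\{i:x\in\overline{\Omega_i}\}$. Sub and supersolutions in the sense of Ishii satisfy respectively
\begin{equation}\label{Ishii}
u_t+\min_{i\in I(x)}H_i(x,t,Du)\le0,\qquad v_t+\max_{i\in I(x)}H_i(x,t,Dv)\ge0
\end{equation}
in $\R^N\times(0,T)$. In general there are several solutions.

The main result of Barles, Briani and Chasseigne \cite[Theorems 4.2 and 4.4]{BBC2}, which follows their work \cite{BBC1}, concerns two regions separated by a $W^{2,\infty}$ hypersurface, with controllability in the normal direction. The minimal solution $\U^-$ and the maximal solution $\U^+$ are then continuous value functions. For $\U^-$, every tangential convex combination of the two dynamics may be used on the interface. For $\U^+$, only the ``regular'' ones may be used, in which both dynamics push towards the interface. Triple junctions and chessboards are left open there.

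Since then, the theory of $\U^-$ has been extended to stratifications by Barles and Chasseigne \cite{BC1,BC2}, building on Bressan and Hong \cite{BH}. For $\U^+$, progress has concerned smooth interfaces. There $\U^+$ is a flux-limited solution, and it is the limit as $\eps\to0$ of the solutions of
\begin{equation}\label{visc}
u^\eps_t-\eps\Delta u^\eps+H_i(x,t,Du^\eps)=0\ \text{ a.e. in }\Omega_i\times(0,T),\qquad u^\eps(\cdot,0)=g;
\end{equation}
see \cite{IM,IN,BBCI,BC2}. Barles and Chasseigne \cite[Chapter 11 of the arXiv version]{BC2} ask whether, beyond this case, $\U^+$ has a control formula with suitable regular strategies, and whether $u^\eps$ still converges to $\U^+$. They describe both questions as largely open even for a corner or a cross.

We answer them for all stratifications which are locally $W^{2,\infty}$ images of conical ones. Our other assumptions are those of \cite{BBC2}, whose main result is contained in Theorems~\ref{thm:comp} and~\ref{thm:reg} below.

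Our first result is that $\U^+$ is always continuous and is characterized by a strong comparison result (Theorem~\ref{thm:comp}).

The second one concerns the control formula. There are two regular ways of staying on a junction. One can run along an infinitesimal loop around it, or one can choose a control in each region so that the resulting field attracts towards it. Theorem~\ref{thm:reg} says that these strategies represent $\U^+$ under a geometric condition \hyp{\rm S}, and that \hyp{\rm S} is necessary for the existence of any control formula valid for all data. The condition holds for every planar partition, for every partition with two Hamiltonians, and whenever at most $d+1$ regions meet in codimension $d$. It fails for four quadrants around an axis of $\R^3$.

The third result is that $u^\eps$ always converges, with no need for \hyp{\rm S} (Theorem~\ref{thm:vis}). The limit $\U^{\vis}$ is the value function of a control problem whose Hamiltonian on each stratum is the ergodic constant of a viscous equation in the normal space. In contrast with the smooth case, $\U^{\vis}\ne\U^+$ may occur for two planar regions with one corner. If the interface is merely Lipschitz at one point, $u^\eps$ may have no limit (Theorem~\ref{thm:ex}).

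The proofs share one argument. When a function is touched from below by a strict subsolution, we show that it is touched by one of the form $\phi(x',t)+w_0(y)$, where $x'$ and $y$ are the tangential and normal variables. For convex tangential Hamiltonians, the profile $w_0$ can then be replaced by any other admissible one (Lemmas~\ref{lem:sep} and~\ref{lem:exch}). We are thus free to choose a profile adapted to \eqref{Ishii} or to \eqref{visc}.

Several ingredients come from earlier work. The tangential sup-convolution is that of \cite{BBC2}, and arguing on the dimension of the strata is the method of \cite{BC1}. The separation of variables is close in spirit to the blow-up arguments of Lions and Souganidis \cite{LS} and of Forcadel, Imbert and Monneau \cite{FIM}. Ergodic constants on strata of higher codimension appear in the first-order homogenization results of Achdou and Le Bris \cite{AL1,AL2}, and a similar spectral description is known for the large deviations of Markov chains with discontinuous statistics \cite{Ig}. We also use Evans' perturbed test functions \cite{Ev} and the Ma\~n\'e potential of weak KAM theory \cite{FS}.

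\section{The optimal control problem}

We write $\jb x=(1+|x|^2)^{1/2}$, and $D^+,D^-$ for super and subdifferentials. A cone is a possibly empty set which is invariant under positive dilations.

\medskip
\noindent\textsc{The regions ---} The $\Omega_i$ form a locally finite family of disjoint open sets, not necessarily connected. We use a locally flattenable structure of the kind considered in \cite{BC2}.
\begin{itemize}
\item[\hyp\Omega] \textit{There is a partition $\R^N=\M^0\cup\dots\cup\M^N$, with $\M^N=\bigcup_i\Omega_i$, such that every $x_0\in\M^k$ has a chart. A chart is a $W^{2,\infty}$-diffeomorphism $\Psi$ from a neighborhood of $x_0$ to a neighborhood of $\Psi(x_0)=0$ in $\R^k\times\R^{N-k}$ which, locally, maps $\M^k$ onto $\R^k\times\{0\}$, and each $\Omega_i$ and each $\M^j$ onto the product of $\R^k$ with a cone.}
\end{itemize}
Thus $\M^k$ is a $k$-dimensional submanifold, and only strata of dimension at least $k$ occur near $x_0$. For $x\in\M^k$, we denote by $E_x$ the tangent space to $\M^k$ at $x$.

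\medskip
\noindent\textsc{The data ---} Let $\BL_i(x,t)=\{(b_i,l_i)(x,t,\alpha):\alpha\in A_i\}$ for $x\in\overline{\Omega_i}$ and $t\in[0,T]$. Throughout, $g$ is bounded and continuous, and we assume
\begin{itemize}
\item[\hyp{\rm C}] \textit{The $A_i$ are compact metric spaces. The $b_i,l_i$ are continuous and bounded by a constant $M$. Uniformly in $\alpha$, $b_i$ is Lipschitz and $l_i$ is uniformly continuous in $(x,t)$. The sets $\BL_i(x,t)$ are convex. For $i\in I(x)$, the projection of $b_i(x,t,A_i)$ on $E_x^\perp$ is a neighborhood of $0$ in $E_x^\perp$.}
\end{itemize}

In a chart we write $x=(x',y)$, $p=(p',p_y)$ and $\zeta=(x',t)$. Velocities are transported by $D\Psi$, and all objects keep their names. By convexity and continuity, near $(x_0,t_0)$ the $y$-components of the elements of each $\BL_i(x,t)$ fill a fixed ball $\overline B_\delta$. Hence
\begin{equation}\label{coer}
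H_i(x,t,p)\ge\delta|p|-C(1+|p'|).
\end{equation}

\noindent\textsc{The tangent problem ---} Blowing up the $\Omega_i$ at $x$ gives open cones $\Omega_i^x$, $i\in I(x)$, which are invariant under translation by $E_x$. They are the preimages under $D\Psi(x)$ of the product cones in a chart at $x$. Put $I_x(\xi)=\{i:\xi\in\overline{\Omega_i^x}\}$.

The \emph{tangent problem} at $(x,t)$ has regions $\Omega_i^x$ and constant data $\BL_i(x,t)$. It satisfies \hyp\Omega{} and \hyp{\rm C}, and its points outside $E_x$ lie on strata of smaller codimension than $x$. A \emph{corrector} at $x$ is a Lipschitz function on $\R^N$ which is invariant under translation by $E_x$. In a chart, we identify it with a function of $y$ by means of $D\Psi(x)$.

\medskip
\noindent\textsc{Junction rules and trajectories ---} The set of all tangential strategies is
\[
R^-(x,t)=\co\Big(\bigcup_{i\in I(x)}\BL_i(x,t)\Big)\cap(E_x\times\R).
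\]
By the support function of a set $R(x,t)\subset\R^N\times\R$ we mean $h(x,t,p,\theta)=\sup_{(b,l)\in R(x,t)}\{-b\cdot p-\theta l\}$. Its Hamiltonian is $G=h(\cdot,\cdot,\cdot,1)$. We denote by $h_i$ the support function of $\BL_i$.

\begin{definition}
A junction rule on an open set $O\subset\R^N$ is a family of compact convex sets $R(x,t)$, $x\in O$, $t\in[0,T]$, with the following properties.
\begin{itemize}
\item[\rm(R1)] $\BL_i(x,t)\cap(E_x\times\R)\subset R(x,t)\subset R^-(x,t)$ for all $i\in I(x)$.
\item[\rm(R2)] In each chart, near its base point, there are a constant $C$ and a modulus $\omega$ such that, with $\rho=|\zeta-\tilde\zeta|$,
\[
|h(x',y,t,p,\theta)-h(\tilde x',y,\tilde t,p,\theta)|\le C\rho|p|+\omega(\rho)|\theta|.
\]
\end{itemize}
\end{definition}

The $h_i$ also satisfy (R2). The Hamiltonian $G$ depends only on the projection of $p$ on $E_x$. By (R1) and the minimax theorem, $G(x,t,p)\ge\min_{q\perp E_x}H_i(x,t,p+q)$. In a chart, such vectors $q$ have $q'=0$. So $G$ satisfies \eqref{coer} for $p\in E_x$.

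A \emph{trajectory} from $(x,t)$ is a pair $(X,\ell)$, with $X$ Lipschitz and $\ell$ measurable, such that $X(0)=x$ and $(\dot X(s),\ell(s))\in R(X(s),t-s)$ a.e. We use two constructions.
\begin{itemize}
\item[(T1)] Let $x_0\in\M^k$ and $(b,l)\in R(x_0,t_0)$. By (R2), the point of $R(x,t)$ nearest to $(b,l)$ is continuous on $\M^k\times[0,T]$. Peano's theorem gives trajectories in $\M^k$ which follow this selection, forwards and backwards, from all nearby points of $\M^k$ and for a uniform time.
\item[(T2)] In a chart, if $|e|\le\delta$, then every point near $(x_0,t_0)$ is the origin of a trajectory with $\dot y=e$, defined for a uniform time. Indeed, choose a measurable index $i(s)\in I(x',y+se)$, which does not depend on $x'$. The inclusion $(\dot X,\ell)\in\BL_{i(s)}(X,t-s)\cap\{b_y=e\}$ has nonempty compact convex values, and is measurable in $s$ and upper semicontinuous in $x'$. So it has a solution \cite[\S5]{De}. A Lipschitz curve is a.e. tangent to the stratum on which it lies, so (R1) shows that this solution is a trajectory.
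\end{itemize}
For a rule on $\R^N$, (T1) and continuation give trajectories defined on $[0,t]$. The value function is
\[
\U_R(x,t)=\inf_{(X,\ell)}\Big\{\int_0^t\ell(s)\,ds+g(X(t))\Big\}.
\]
We put $\U^-=\U_{R^-}$.

\medskip
\noindent\textsc{Regular strategies ---} Let $x\in\M^k$ with $k<N$.

\begin{definition}
A family of vectors $(b_i)_{i\in I(x)}$ is attracting at $x$ if there is a corrector $V\ge0$, with $V(0)=0$, such that
\[
\min_{i\in I_x(\xi)}b_i\cdot q\le-1\qquad\text{for all }\xi\notin E_x,\ q\in D^-V(\xi).
\]
Its weights are the probability vectors $\pi$ such that $\sum_i\pi_ib_i\in E_x$.
\end{definition}

In other words, $V$ is a Lyapunov function for the piecewise constant field $(b_i)$.

\begin{lemma}\label{lem:weights}
An attracting family has a weight. This weight is unique if $\#I(x)=N-k+1$. Otherwise $\#I(x)>N-k+1$ and there are several weights.
\end{lemma}

\begin{proof}
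It suffices to show that $0$ is interior, in $E_x^\perp$, to the convex hull of the projections of the $b_i$. If not, some unit vector $e\in E_x^\perp$ satisfies $b_i\cdot e\ge0$ for all $i$. For $\sigma>0$ small and $A$ large, $V(\xi)+A((1-e\cdot\xi)^+)^2+\sigma\jb\xi$ reaches its minimum on $E_x^\perp$ at some $\xi\ne0$. The resulting subgradient $q$ of $V$ satisfies $b_i\cdot q\ge-\sigma|b_i|>-1$ for all $i$, a contradiction.
\end{proof}

The following condition depends only on the partition.
\begin{itemize}
\item[\hyp{\rm S}] \textit{If $x\in\M^k$, $1\le k\le N-2$ and $\#I(x)>N-k+1$, then no family is attracting at $x$.}
\end{itemize}
It is inherited by tangent problems. It is void for $N\le2$. It fails for the four quadrants of $\R^2_y$ multiplied by $\R$: take $b_i=(0,-\mathrm{sgn}\,y_1,-\mathrm{sgn}\,y_2)$ and $V=|y_1|+|y_2|$.

Under \hyp{\rm S}, we define the sets $R^{\reg}(x,t)$ by induction on the codimension. Their trajectories are called \emph{regular}. In $\Omega_i$ we take $R^{\reg}=\BL_i$. At $x\in\M^k$, $k<N$, we consider two kinds of strategies.
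\begin{itemize}
\item A \emph{loop strategy} is an average $\frac1\tau\int_0^\tau(\dot X,\ell)\,ds$ along a regular trajectory of the tangent problem which avoids $E_x$ and satisfies $X(\tau)-X(0)\in E_x$.
\item An \emph{attracting strategy} is a sum $\sum_i\pi_i(b_i,l_i)$, where $(b_i,l_i)\in\BL_i(x,t)$, the family $(b_i)$ is attracting, and $\pi$ is its weight. If there are several weights, which can happen only for $k=0$, we take one which \emph{maximizes} $\sum_i\pi_il_i$.
\end{itemize}
Then $R^{\reg}(x,t)$ is the closed convex hull of these strategies. For $k=0$ we add to it the elements of $R^-(x,t)$ of higher cost, which does not change the value function.

\begin{remark}
On a smooth interface between two regions, the loop strategies are the tangential elements of $\BL_1$ and $\BL_2$. A pair $(b_1,b_2)$ is attracting exactly when both vectors point strictly towards the interface. So $R^{\reg}$ is the set of regular strategies of \cite{BBC2}.
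\end{remark}

\section{The pde formulation of the problem}

Fix an exponent $r>N+1$. We define three tangential Hamiltonians, writing $h_i(\cdot)$ for $h_i(x,t,\cdot,\theta)$:
\begin{align*}
h^-(x,t,p,\theta)&=\min_{q\in E_x^\perp}\ \max_{i\in I(x)}h_i(p+q),\\
h^{\reg}(x,t,p,\theta)&=\inf\Big\{\lambda:\ \min_{i\in I_x(\xi)}h_i(p+Dw(\xi))\le\lambda\text{ in }\R^N\text{ for some corrector }w\Big\},\\
h^{\vis}(x,t,p,\theta)&=\inf\Big\{\lambda:\ -\Delta w+h_i(p+Dw)\le\lambda\text{ a.e. in each }\Omega_i^x\text{ for some corrector }w\in W^{2,r}_{\loc}\Big\}.
\end{align*}
The inequality defining $h^{\reg}$ is understood in the viscosity sense. For $\theta=1$ we write $H^-$, $H^{\reg}$ and $H^{\vis}$. All three equal $H_i$ in $\Omega_i$. In the rest of this section, \hyp\Omega{} and \hyp{\rm C} are assumed. The next lemma is proved in Appendix A.

\begin{lemma}\label{lem:ham}
These three functions are finite and satisfy {\rm(R2)}, and the infima are attained. The family $R^-$ is a junction rule with support function $h^-$, and $h^{\vis}$ is the support function of a junction rule $R^{\vis}$.
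\end{lemma}

\begin{definition}
Let $u$ be locally bounded and usc in an open subset of $\R^N\times(0,T)$, and let $c\in\R$.

It is an Ishii subsolution at level $c$ if $u_t+\min_{i\in I(x)}H_i(x,t,Du)\le c$ in the viscosity sense.

Let $R$ be a junction rule with Hamiltonian $G$. Then $u$ is an $R$-subsolution at level $c$ if its restriction to each $\M^k\times(0,T)$ is a viscosity subsolution of $u_t+G(x,t,Du)\le c$, and if every point $(x_0,t_0)$ has a neighborhood in which, for some $\kappa,C>0$,
\begin{equation}\label{N}
u_t+\kappa|Du|\le C(1+|P_{x_0}Du|)\quad\text{in the viscosity sense}.
\end{equation}
Here $P_{x_0}$ is the orthogonal projection on $E_{x_0}$. A subsolution is strict if $c<0$. When no level is mentioned, $c=0$.
\end{definition}

After shrinking the neighborhood, \eqref{N} is equivalent to an inequality $u_t+\kappa|D_yu|\le C(1+|D_{x'}u|)$ in any chart at $x_0$. It holds for Lipschitz functions, and for Ishii subsolutions by \eqref{coer}.

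In both classes, the maximum of two subsolutions is a subsolution, and adding $\psi\in C^1$ raises the level by at most $\sup(\psi_t+M|D\psi|)$. Moreover, \emph{the minimum of two Lipschitz $R$-subsolutions is an $R$-subsolution}. Indeed, on each stratum $G$ is continuous and convex in $p$, so that Lipschitz viscosity subsolutions and a.e. subsolutions coincide \cite[Section II.5]{BCD}.

\subsection{Properties of sub and supersolutions}

Fix one class of subsolutions, either Ishii's or that of a rule $R$. Let $v$ be lsc on an open set $Q$, with values in $(-\infty,+\infty]$. We call $z\in Q$ a \emph{contact point} of $v$ if $v(z)<\infty$ and there is a strict subsolution $u$ near $z$ such that $u-v$ has a local maximum at $z$. Subtracting $|\cdot-z|^2$ from $u$ makes this maximum strict.

\begin{lemma}\label{lem:lip}
Arbitrarily close to any contact point, there are contact points for which $u$ can be taken Lipschitz.
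\end{lemma}

The proof is given in Appendix B.

\begin{lemma}\label{lem:sep}
Suppose that $v$ has contact points in $Q$, and let $k$ be the largest dimension of a stratum which carries one. Then there are $z_0=(x_0,t_0)\in Q$ with $x_0\in\M^k$, a chart at $x_0$, a smooth $\phi(\zeta)$ and a Lipschitz $w_0(y)$, such that $\phi+w_0$ is a strict subsolution near $z_0$ and $v-\phi-w_0$ has a strict local minimum at $z_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lip} and the choice of $k$, there is a Lipschitz strict subsolution $u$ such that $u-v$ has a strict local maximum at a point of $\M^k\times(0,T)$. In a chart at this point, maximize
\[
u(\zeta,y)-v(\tilde\zeta,y)-\alpha^{-1}|\zeta-\tilde\zeta|^2
\]
over a small compact box. As $\alpha\to0$, the maximum points $(\zeta_1,\zeta_0,y_0)$ tend to the center. Since $u$ is Lipschitz, (R2) shows that $u(\cdot+\zeta_1-\zeta_0,\cdot)$ is a strict subsolution for small $\alpha$. So $(\zeta_0,y_0)$ is a contact point, and therefore $y_0=0$. Fix such an $\alpha$, let $a=2(\zeta_1-\zeta_0)/\alpha$, and put
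\[
\phi_1(\zeta)=u(\zeta_1,0)+a\cdot(\zeta-\zeta_1)+\tfrac3\alpha|\zeta-\zeta_1|^2,\qquad
\phi(\zeta)=v(\zeta_0,0)+a\cdot(\zeta-\zeta_0)-\tfrac3\alpha|\zeta-\zeta_0|^2 .
\]
Expanding the square gives, throughout the box,
\[
u(\zeta,y)-\phi_1(\zeta)+\tfrac1\alpha|\zeta-\zeta_1|^2\le v(\tilde\zeta,y)-\phi(\tilde\zeta)-\tfrac1\alpha|\tilde\zeta-\zeta_0|^2 .
\]
Define $w_0(y)=\max_\zeta\{u(\zeta,y)-\phi_1(\zeta)\}-|y|^2$. Then $w_0$ is Lipschitz, $w_0(0)=0$, and $v-\phi-w_0$ has a strict minimum at $z_0=(\zeta_0,0)$. For $y=0$, the only maximizer is $\zeta_1$.

Let $q$ be a supergradient of $w_0$ at a small $y$, either in $\R^{N-k}$ or relative to the stratum, and let $\zeta$ be a maximizer. Then $(D\phi_1(\zeta),q+2y)$ is a supergradient of $u$ at $(\zeta,y)$ of the same kind. As $y\to0$, we have $\zeta\to\zeta_1$ and $D\phi_1(\zeta)\to a=D\phi(\zeta_0)$. Since $|\zeta_1-\zeta_0|$ is small, (R2) shows that $\phi+w_0$ is a strict subsolution near $z_0$. A translate of the chart is a chart at $x_0$.
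\end{proof}

\begin{lemma}\label{lem:exch}
For the class of $R$-subsolutions, let $z_0$ and $\phi$ be given by Lemma~\ref{lem:sep}. Then $\phi_t(z_0)+G(z_0,D\phi(z_0))<0$. Moreover, $v-\phi-w$ has a local minimum at $z_0$ for every Lipschitz $w(y)$ such that $\phi+w$ is a strict $R$-subsolution near $z_0$.
\end{lemma}

\begin{proof}
The inequality is the one satisfied by $\phi+w_0$ on $\{y=0\}$. Normalize so that $w(0)=w_0(0)=0$ and $v(z_0)=\phi(z_0)$. Take a small closed ball $B$ around $z_0$, a number $0<\sigma<\min_{\partial B}(v-\phi-w_0)$, and set $\tilde w=\min(w_0+\sigma,w)$.

The function $\phi+\tilde w$ is a strict $R$-subsolution. The difference $v-\phi-\tilde w$ is positive on $\partial B$ and vanishes at $z_0$. Its minimum over $B$ is thus reached at a contact point, hence on $\{y=0\}$. There it equals $v-\phi\ge0$. So $v\ge\phi+\tilde w$ in $B$, and $\tilde w=w$ near $0$.
\end{proof}

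\begin{lemma}\label{lem:perron}
For either class, with bounded functions on $\R^N\times[0,T)$, the following holds.
\begin{itemize}
\item[\rm(i)] If $u$ is a usc subsolution, $v$ is lsc without contact points, and $u\le v$ at $t=0$, then $u\le v$.
\item[\rm(ii)] An lsc function without contact points is an Ishii supersolution.
\item[\rm(iii)] Suppose that $U$ is the largest usc subsolution with $U(\cdot,0)\le g$, and that $U_*(\cdot,0)\ge g$. Then $U$ is continuous and has no contact points.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise, for small $\sigma>0$, the strict subsolution $u-\sigma(\jb x+Mt+(T-t)^{-1})$ produces a contact point.

(ii) A $C^1$ function with $\psi_t+\max_{i\in I(x)}H_i(x,t,D\psi)<0$ at a point is a strict subsolution, in both classes, near this point.

(iii) Suppose that $U_*$ has a contact point. By Lemma~\ref{lem:lip}, there is a Lipschitz strict subsolution $u$ such that $u-U_*$ has a strict local maximum, equal to $0$, at some $z$. For small $\sigma>0$, replacing $U$ by $\max(U,u+\sigma)$ in a small ball around $z$ gives a subsolution which exceeds $U$ somewhere. This is impossible. Then (i) gives $U\le U_*$.
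\end{proof}

\subsection{Properties of the value functions}

For a function $u$ and a trajectory from $(x,t)$, set $f_u(s)=u(X(s),t-s)+\int_0^s\ell$.

\begin{lemma}\label{lem:dpp}
Let $R$ be a junction rule on $O$, and let $u$ be locally bounded in $O\times(0,T)$.
\begin{itemize}
\item[\rm(i)] If $u$ is an $R$-subsolution, then $f_u$ is nondecreasing along every trajectory.
\item[\rm(ii)] If $f_u$ is nondecreasing along every trajectory, then $u^*$ is an $R$-subsolution.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (T1), we may prolong the trajectory at both ends and work on an open interval of times. Define $v(X(s),t-s)=-\int_0^s\ell$, and $v=+\infty$ off this curve. It is lsc on the corresponding open slab.

We first make an observation. Let $J$ be an open interval such that $v$ has no contact point for $s\in J$, and let $\tilde u$ be a strict subsolution near this part of the curve. Then $f_{\tilde u}$ is nondecreasing on $J$. Indeed, suppose that $s_0<s_1<s_2$ lie in $J$ and $f_{\tilde u}(s_1)>f_{\tilde u}(s_2)$. For large $A$, the function $f_{\tilde u}(s)-A((s_1-s)^+)^2$ has an interior maximum on $[s_0,s_2]$. The added term is nonincreasing in the time variable $t-s$, so this gives a contact point.

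Suppose now that $v$ has contact points, and apply Lemma~\ref{lem:sep}. The Lipschitz function $f=f_{\phi+w_0}$ has a strict local maximum at the parameter of $z_0$. Near it, $f'\ge0$ a.e. on the open set $\{y(s)\ne0\}$, by the observation and the maximality of $k$. Almost everywhere on $\{y(s)=0\}$,
\[
f'=-\phi_t+\dot X\cdot D\phi+\ell\ge-\phi_t-G(X,t-s,D\phi)\ge0 .
\]
So $f$ is nondecreasing, a contradiction. Thus $v$ has no contact points. We conclude by applying the observation to $u-\sigma t$ and letting $\sigma\downarrow0$.

(ii) Work in a chart at $x_0\in\M^k$. Let $u^*-\psi$ have a local maximum at a point $z$ near $z_0=(x_0,t_0)$, with $\psi\in C^1$. Take $z_n\to z$ with $u(z_n)\to u^*(z)$. Follow a trajectory (T2) from $z_n$ during a time $\tau$, and let $n\to\infty$, then $\tau\to0$. This gives $\psi_t-e\cdot D_y\psi\le C(1+|D_{x'}\psi|)$ at $z$ for all $|e|\le\delta$, which is \eqref{N}.

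Next let $u^*-\psi$ have a local maximum at $z_0$ relative to $\M^k\times(0,T)$, and take $z_n\to z_0$ with $u(z_n)\to u^*(z_0)$. If $y_n\neq0$, (T2) with $e=-\delta y_n/|y_n|$ leads from $z_n$ to $\M^k$ in time $o(1)$, and $u$ decreases by at most $o(1)$ on the way. So we may assume that $z_n\in\M^k\times(0,T)$. The trajectories (T1) then give $\psi_t-b\cdot D\psi-l\le0$ at $z_0$ for every $(b,l)\in R(z_0)$.
\end{proof}

\begin{theorem}\label{thm:value}
Let $R$ be a junction rule on $\R^N$. Then $\U_R$ is continuous and is the largest bounded $R$-subsolution with $u(\cdot,0)\le g$. It has no contact points for this class.
\end{theorem}

\begin{proof}
Velocities and costs are bounded, so $\U_R$ is bounded and takes the value $g$ continuously at $t=0$. By concatenation of trajectories and Lemma~\ref{lem:dpp}(ii), $(\U_R)^*$ is an $R$-subsolution. By Lemma~\ref{lem:dpp}(i), every $R$-subsolution with $u(\cdot,0)\le g$ lies below $\U_R$. In particular $(\U_R)^*=\U_R$, and Lemma~\ref{lem:perron}(iii) applies.
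\end{proof}

\section{Uniqueness result and control formula}

We begin with the supersolution condition which selects the maximal solution.

\begin{definition}
An lsc function $v$ is a regular supersolution if the following holds at every $z_0=(x_0,t_0)\in\R^N\times(0,T)$, in every chart at $x_0$. Let $\phi(\zeta)$ be $C^1$ and $w(y)$ be Lipschitz. If $v-\phi-w$ has a local minimum at $z_0$, and if
\[
\min_{i\in I(0,y)}H_i\big(z_0,(D_{x'}\phi(z_0),Dw(y))\big)\le\lambda\quad\text{near }y=0\text{ in the viscosity sense},
\]
then $\phi_t(z_0)+\lambda\ge0$.
\end{definition}

\begin{theorem}\label{thm:comp}
Assume \hyp\Omega{} and \hyp{\rm C}. All functions below are bounded.
\begin{itemize}
\item[\rm(i)] If $u$ is an Ishii subsolution, $v$ is a regular supersolution and $u\le v$ at $t=0$, then $u\le v$.
\item[\rm(ii)] There is a largest Ishii subsolution $\U^+$ with $\U^+(\cdot,0)\le g$. It is a continuous Ishii solution of \eqref{HJ}, and it is the only one which is a regular supersolution.
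\item[\rm(iii)] If $u$ is an $R^-$-subsolution, $v$ is an Ishii supersolution and $u\le v$ at $t=0$, then $u\le v$. The function $\U^-$ is a continuous Ishii solution and the smallest supersolution.
\end{itemize}
\end{theorem}

Part (iii) is known \cite{BC1,BC2}. We include it because it comes at no extra cost.

\begin{proof}
The regular supersolutions are exactly the functions without contact points for the Ishii class. Indeed, if the definition is violated, then $\phi+w$ is a strict subsolution near $z_0$, because $w$ is Lipschitz and the $H_i$ are continuous. Conversely, if there is a contact point, the pair $(\phi,w_0)$ of Lemma~\ref{lem:sep} violates the definition. So (i) follows from Lemma~\ref{lem:perron}(i).

Given $x_0$ and $\sigma>0$, for large $A$ and then large $C$, the functions
\begin{equation}\label{barrier}
g(x_0)\pm\big(\sigma+A|x-x_0|^2\jb{x-x_0}^{-2}+Ct\big)
\end{equation}
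lie respectively above and below $g$ at $t=0$, and satisfy $\pm\psi_t>M(1+|D\psi|)$. The upper one has no contact points, and the lower one is a subsolution. Hence the usc envelope $\U^+$ of the supremum of all subsolutions with $u(\cdot,0)\le g$ is bounded and takes the value $g$ continuously. It is a subsolution, since $\min_{i\in I(x)}H_i$ is lsc. Lemma~\ref{lem:perron} now gives (ii).

For (iii), suppose that an Ishii supersolution $v$ has a contact point for the $R^-$ class. In Lemma~\ref{lem:exch}, take for $w$ the linear function which realizes the minimum in $H^-(z_0,D\phi(z_0))$. Then $\phi+w$ is a $C^1$ function which satisfies all the $H_i$-inequalities strictly and touches $v$ from below. This is impossible. So Lemma~\ref{lem:perron} and Theorem~\ref{thm:value} apply. Finally, a test function violating the Ishii subsolution inequality for $\U^-$ would be, after subtracting $\sigma t$, a local Ishii supersolution with a contact point.
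\end{proof}

We now turn to the control formula. We write $\U^+[g]$ to show the dependence on $g$.

\begin{theorem}\label{thm:reg}
Assume \hyp\Omega. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] The partition satisfies \hyp{\rm S}.
\item[\rm(b)] For all data satisfying \hyp{\rm C}, there is a junction rule $R$ such that $\U^+[g]=\U_R$ for every $g$.
\item[\rm(c)] For all data satisfying \hyp{\rm C}, $\U^+[\min(g_1,g_2)]=\min(\U^+[g_1],\U^+[g_2])$ for all $g_1,g_2$.
\end{itemize}
In this case one can take $R=R^{\reg}$, whose Hamiltonian is $H^{\reg}$, and the Ishii subsolutions are exactly the $R^{\reg}$-subsolutions.
\end{theorem}

The identity in (c) holds for the value function of any minimization problem whose admissible trajectories and running costs do not depend on $g$. So when \hyp{\rm S} fails, no other notion of regular strategy can represent $\U^+$ for all data.

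The proof uses two propositions.

\begin{proposition}\label{prop:equiv}
Let $R$ be a junction rule on $O$ whose Hamiltonian is $H^{\reg}$. Then, in $O\times(0,T)$, Ishii subsolutions and $R$-subsolutions coincide.
\end{proposition}

\begin{proof}
Let $u$ be an Ishii subsolution at level $c$. In a chart at $x_0$, suppose that $u(\zeta,0)-\phi(\zeta)$ has a strict maximum at $\zeta_0$ over a small closed ball. Put $w(y)=\max_\zeta\{u(\zeta,y)-\phi(\zeta)\}$, the maximum being taken over this ball.

If $\sigma$ and $|y|$ are small and $w(y)>w(0)-\sigma$, the maximizers $\zeta$ are interior, by upper semicontinuity. Then $q\in D^+w(y)$ implies $(D\phi(\zeta),q)\in D^+u(\zeta,y)$, so $q$ is bounded by \eqref{coer}. Thus the usc function $\max(w,w(0)-\sigma)$ has bounded supergradients near $0$, and is Lipschitz there. Hence $w$ itself is Lipschitz near $0$, and the maximizers tend to $\zeta_0$ as $y\to0$. It follows that
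\[
\phi_t(z_0)+\min_{i\in I(0,y)}H_i\big(z_0,(D_{x'}\phi(z_0),Dw)\big)\le c+o(1)\quad\text{as }y\to0 .
\]
Any limit of $(w(sy)-w(0))/s$ as $s\to0$ is a corrector showing that $\phi_t(z_0)+H^{\reg}(z_0,D\phi(z_0))\le c$. So $u$ is an $R$-subsolution at level $c$.

Conversely, let $u$ be an $R$-subsolution, and suppose that a test function $\psi$ violates the Ishii inequality at a local maximum of $u-\psi$. For small $\sigma>0$, the function $v=\psi-\sigma t$ satisfies $v_t+\min_{i\in I(x)}H_i(x,t,Dv)>0$ in a neighborhood $Q$ of this point. It has a contact point in $Q$ for the $R$ class.

Take $z_0$ and $\phi$ from Lemma~\ref{lem:exch}, and an optimal corrector $w$ for $H^{\reg}(z_0,D\phi(z_0))$. Then $\phi+w$ is a strict Ishii subsolution near $z_0$. By the first part it is a strict $R$-subsolution. By Lemma~\ref{lem:exch}, $\phi+w-v$ has a local maximum at $z_0$. This contradicts the inequality satisfied by $v$.
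\end{proof}

\begin{proposition}\label{prop:formula}
Assume \hyp{\rm S}, and let $x\in\M^k$ with $k<N$. Suppose that, for the partition $(\Omega_i^x)$ and for all constant data satisfying \hyp{\rm C}, $R^{\reg}$ is a junction rule on $O=\R^N\setminus E_x$ with Hamiltonian $H^{\reg}$. Then
\begin{equation}\label{formula}
H^{\reg}(x,t,p)=\sup\{-b\cdot p-l:\ (b,l)\text{ is a loop or attracting strategy at }(x,t)\}.
\end{equation}
\end{proposition}

\begin{proof}
We work in the tangent problem. Proposition~\ref{prop:equiv} applies in $O$. In particular, the minimum of two Lipschitz Ishii subsolutions in $O$ is an Ishii subsolution there. Let $\Lambda$ be the right-hand side of \eqref{formula}. It is finite, since the tangential elements of the $\BL_i$ are loop strategies. We will refer to the inequality
\begin{equation}\label{cell}
\min_{i\in I_x(\xi)}H_i(x,t,p+Dw)\le\lambda .
\end{equation}

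\noindent\textsc{Step 1 ---} \emph{$H^{\reg}\ge\Lambda$.} Let $w$ be a corrector which satisfies \eqref{cell} in $\R^N$, with $w(0)=0$. Applying Lemma~\ref{lem:dpp}(i) to the function $(\xi,s)\mapsto p\cdot\xi+w(\xi)-\lambda s$ gives $-b\cdot p-l\le\lambda$ for every loop strategy.

Suppose that this inequality fails for an attracting strategy built from $(b_i,l_i)_i$, with Lyapunov function $V$. Put $c_i=-b_i\cdot p-l_i-\lambda$. By our choice of the weight, $\sum_i\pi_ic_i>0$ for \emph{all} weights $\pi$. By linear programming duality, there are $q\in E_x^\perp$ and $\eta>0$ such that $c_i-b_i\cdot q\ge\eta$ for all $i$. Then $w_1=(w-q\cdot\xi)/\eta$ satisfies
\begin{equation}\label{lin}
\min_{i\in I_x(\xi)}(1-b_i\cdot Dw_1)\le0
\end{equation}
in $\R^N$, and $-V$ satisfies \eqref{lin} in $O$.

Let $L$ be a Lipschitz constant for $w_1$ and $V$. For $L$-Lipschitz functions, \eqref{lin} is the Ishii inequality for the Hamiltonians $\max(1-b_i\cdot p,|p|-L)$. These come from the data $\co(\{(b_i,-1)\}\cup(\overline B_1\times\{L\}))$, which satisfy \hyp{\rm C}. Therefore, for $\sigma>0$,
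\[
\min\big(-V+\sigma,\ \max(-V-\sigma,w_1)\big)
\]
satisfies \eqref{lin} in $O$. This function equals $w_1$ near $E_x$, so it satisfies \eqref{lin} in $\R^N$. Letting $\sigma\to0$, so does $-V$. But $-V$ has a maximum at $0$, which gives $1\le0$.

\smallskip
\noindent\textsc{Step 2 ---} \emph{A subsolution in $O$ for $\lambda=\Lambda$.} In each connected component of $O$, choose a point $\xi_0$. Define $w(\xi)$ as the infimum of $\int_0^\tau(\ell+p\cdot\dot X+\Lambda)\,ds$ over the regular trajectories in $O$ which go from $\xi$ to $\xi_0+E_x$, in any time $\tau$.

By (T2), every segment of $E_x^\perp\setminus\{0\}$ can be followed at speed $\delta$. By the definition of $\Lambda$, the integral is nonnegative on loops. So $w$ is finite, invariant under $E_x$, and Lipschitz on each component of $O$. Adding a constant on each component, we extend it to a corrector with $w(0)=0$. By concatenation, Lemma~\ref{lem:dpp}(ii) applies to $p\cdot\xi+w(\xi)-\Lambda s$. By Proposition~\ref{prop:equiv}, $w$ satisfies \eqref{cell} in $O$.

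\smallskip
\noindent\textsc{Step 3 ---} \emph{$H^{\reg}\le\Lambda$.} The correctors which vanish at $0$ and satisfy \eqref{cell} in $O$, with $\lambda=\Lambda$, form a nonempty family. It is equi-Lipschitz by normal controllability, and it is invariant under $w\mapsto w(s\,\cdot)/s$. Its supremum, still denoted by $w$, belongs to the family and is positively homogeneous of degree one.

We check \eqref{cell} on $E_x$. By invariance it suffices to do so at $0$. If $q\in D^+w(0)$, then $q\in E_x^\perp$, and $w(\xi)\le q\cdot\xi$ everywhere by homogeneity. Suppose that $H_i(x,t,p+q)>\Lambda$ for all $i$. Choose $\eta>0$ and $(b_i,l_i)\in\BL_i(x,t)$ with $-b_i\cdot(p+q)-l_i\ge\Lambda+\eta$. By \eqref{cell} in $O$, the function $V=(q\cdot\xi-w)/\eta$ shows that $(b_i)$ is attracting. For each of its weights, $\sum_i\pi_i(-b_i\cdot p-l_i)\ge\Lambda+\eta$. This contradicts the definition of $\Lambda$.
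\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
\textsc{(a) implies (b) ---} We show by induction on $d$, for all partitions and data at once, that $R^{\reg}$ is a junction rule with Hamiltonian $H^{\reg}$ on the open union of the strata of codimension at most $d$. We also show that its support function is $h^{\reg}$ outside $\M^0$. The case $d=0$ is clear.

Let $x$ have codimension $d$. Property (R1) follows from the definition of $R^{\reg}$, and Proposition~\ref{prop:formula} identifies the Hamiltonian.

Suppose that $x\notin\M^0$, and replace the costs $l_i$ by $\theta l_i$, with $\theta\ne0$. Since weights are unique, the regular strategies are replaced by their images under $(b,l)\mapsto(b,\theta l)$. So the support function equals $h^{\reg}$ for $\theta\ne0$, and for $\theta=0$ by continuity. If $x\in\M^0$, the support function equals $h^{\reg}$ for $\theta\ge0$ and $h^-$ for $\theta<0$. In both cases Lemma~\ref{lem:ham} gives (R2), which completes the induction.

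Proposition~\ref{prop:equiv} and Theorem~\ref{thm:value} now give $\U^+=\U_{R^{\reg}}$, together with the last assertion of the theorem.

\smallskip
\noindent\textsc{(b) implies (c) ---} This is immediate.

\smallskip
\noindent\textsc{(c) implies (a) ---} Suppose that \hyp{\rm S} fails at $x_0\in\M^k$, $k\ge1$. In a chart, let $\beta_i$ be the $y$-components of an attracting family and $V(y)$ its Lyapunov function. By Lemma~\ref{lem:weights} there are two distinct weights $\pi^\pm$. They are linearly independent, so we can choose numbers $c_i$ with $\sum_i\pi_i^\pm c_i=\pm1$.

Let $b_i(x)$ be bounded Lipschitz fields which, near $x_0$ and for $i\in I(x_0)$, read $(c_ie_1,\beta_i)$ in the chart. Put $H_i(x,p)=\max(-b_i(x)\cdot p,|p|-L)$. These Hamiltonians come from data satisfying \hyp{\rm C}. They vanish at $p=0$, and their Lipschitz constant $M'$ in $p$ does not depend on $L\geq0$. In the chart, consider
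\[
u_\pm=t\pm x'_1-AV(y),\qquad A=1+\max_i|c_i| .
\]
A supergradient of $u_\pm$ has $p_t=1$ and $p=(\pm e_1,q)$, so that $p_t-b_i\cdot p=1\mp c_i-\beta_i\cdot q$. If $y\ne0$, this is at most $1+|c_i|-A\le0$ for some adjacent region, by the property of $V$. If $y=0$, its $\pi^\pm$-average is zero. So, for $L$ large, $u_\pm$ are Ishii subsolutions near $x_0$.

To localize them, we use the function
\begin{equation}\label{chi}
\chi(x,t)=\Big(\big(\sqrt{\varrho^2+|x-x_0|^2}+M't-2\varrho\big)^+\Big)^2,
\end{equation}
which satisfies $\chi_t\ge M'|D\chi|$. For $\varrho$ small and $B$ large, $\hat u_\pm=\max(0,u_\pm-B\chi)$ vanishes for $3\varrho\le|x-x_0|\le4\varrho$. Extended by zero, it is a bounded continuous subsolution in the whole space.

Let $g_\pm=\hat u_\pm(\cdot,0)$. Then $\min(g_+,g_-)=0$, and $\U^+[0]=0$ because $0$ is a classical solution. On the other hand, $\U^+[g_\pm](x_0,t)\ge\hat u_\pm(x_0,t)=t$ for small $t$. So (c) fails.
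\end{proof}

\section{Stability: the vanishing viscosity limit}

Write $H(x,t,p)=H_i(x,t,p)$ for $x\in\Omega_i$, and $\mathcal L^\eps u=u_t-\eps\Delta u+H(x,t,Du)$. The function $H$ is measurable, and it is $M$-Lipschitz in $p$. By a contraction argument in Duhamel's formula and the $L^r$ estimates, \eqref{visc} has a unique bounded continuous solution $u^\eps\in W^{2,1}_{r,\loc}$.

The difference between a subsolution and a supersolution satisfies a linear inequality with bounded drift. So the maximum principle holds in cylinders, both for strong and for weak sub and supersolutions \cite[Chapters VI and VII]{Li}.

\begin{theorem}\label{thm:vis}
Assume \hyp\Omega{} and \hyp{\rm C}. Then $u^\eps$ converges, locally uniformly in $\R^N\times[0,T)$, to the value function $\U^{\vis}:=\U_{R^{\vis}}$. This function is an Ishii solution, and $\U^-\le\U^{\vis}\le\U^+$.
\end{theorem}

Correctors need not have bounded second derivatives, so the perturbed test functions require a small adjustment. We use the norms $\|\cdot\|_r$ and $[\,\cdot\,]$ of Appendix A. Given a chart at $x_0$, put $\Phi=D\Psi(x_0)^{-1}\Psi$. For a corrector $W$, put $W^\eps(x)=\eps W(\Phi(x)/\eps)$, which depends only on $y$.

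\begin{lemma}\label{lem:ptf}
Let $\phi$ be smooth in the chart, let $p=D\phi(z_0)$, and let $W$ be a corrector with $[W]<\infty$ such that $-\Delta W+H_i(z_0,p+DW)\le\lambda$ a.e. in each $\Omega_i^{x_0}$. For every $\eta>0$, there are a neighborhood $Q$ of $z_0$ and functions $\tilde W^\eps\in W^{2,r}$, with $\tilde W^\eps-W^\eps\to0$ uniformly, such that for small $\eps$
\[
\mathcal L^\eps(\phi+\tilde W^\eps)\le\phi_t(z_0)+\lambda+\eta\quad\text{a.e. in }Q .
\]
The same holds with reversed inequalities and $-\eta$ in place of $\eta$.
\end{lemma}

\begin{proof}
In $B_\varrho(x_0)$ we have $D\Phi=\mathrm{Id}+O(\varrho)$, and $D^2\Phi$ is bounded. So
\[
\eps\Delta W^\eps(x)=(\Delta W)(\Phi(x)/\eps)+f^\eps(x/\eps)+O(\eps),
\]
where $f^\eps$, extended by zero, satisfies $\|f^\eps\|_r\le C\varrho$. Let $\Theta-\Delta\Theta=f^\eps$ as in Lemma~\ref{lem:bessel}, and put $\tilde W^\eps=W^\eps+\eps\Theta(\cdot/\eps)$. Then, in $L^\infty$,
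\[
\eps\Delta\tilde W^\eps=(\Delta W)(\Phi/\eps)+O(\varrho+\eps),\qquad D\tilde W^\eps=(DW)(\Phi/\eps)+O(\varrho).
\]
Moreover, $x\in\Omega_i$ if and only if $\Phi(x)/\eps\in\Omega_i^{x_0}$. We conclude by the continuity of the $H_i$, taking $\varrho$ and $Q$ small.
\end{proof}

\begin{lemma}\label{lem:limsub}
Let $\eps_n\to0$, and let $u_n\in W^{2,1}_{r,\loc}$ be locally uniformly bounded, with $\mathcal L^{\eps_n}u_n\le c$ in an open set. Then $\bar u=\limsup^*u_n$ is both an Ishii subsolution and an $R^{\vis}$-subsolution at level $c$.
\end{lemma}

\begin{proof}
The Ishii inequality follows from the maximum principle, applied to $u_n$ and a smooth test function. It implies \eqref{N}.

Suppose that $\bar u(\zeta,0)-\phi(\zeta)$ has a strict local maximum at $z_0$, in a chart at $x_0\in\M^k$ with $k<N$. Suppose also that $\phi_t(z_0)+H^{\vis}(z_0,D\phi(z_0))>c$. As $K\to\infty$, the maximum points of $\bar u-\phi-K|y|$ in a small box tend to $z_0$. By \eqref{N} they lie on $\{y=0\}$ for large $K$. So $\bar u-\phi-K\dist(\Phi,E_{x_0})$ has a strict local maximum at $z_0$ for large $K$.

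For such a $K$, take $W$ from Lemma~\ref{lem:cell}(b), with $\phi_t(z_0)+\lambda>c$. Lemma~\ref{lem:ptf} gives $\mathcal L^\eps(\phi+\tilde W^\eps)\ge c$ near $z_0$, and $\tilde W^\eps\to K\dist(\Phi,E_{x_0})$ uniformly. On a small cylinder centered at $z_0$, the maximum of $u_n-\phi-\tilde W^{\eps_n}$ is reached on the boundary. Letting $n\to\infty$ contradicts the strict maximum at $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vis}]
After enlarging $C$, the functions \eqref{barrier} are barriers for \eqref{visc} when $\eps\le1$. So the half-relaxed limits $\bar u$ and $\underline u$ of $u^\eps$ are bounded and equal to $g$ at $t=0$. By Lemma~\ref{lem:limsub} and Theorem~\ref{thm:value}, $\bar u\le\U^{\vis}$. By Lemma~\ref{lem:perron}(i), the convergence follows if $\underline u$ has no contact points for the $R^{\vis}$ class.

Suppose that it has one, and take $z_0$ and $\phi$ from Lemma~\ref{lem:exch}. Choose $\eps_n\to0$ and $z_n\to z_0$ such that $u^{\eps_n}(z_n)\to\underline u(z_0)$. Let $w$ be the corrector of Lemma~\ref{lem:cell}(a) for $p=D\phi(z_0)$, with $w(0)=0$. If $x_0\in\M^N$, take $w=0$. Along a subsequence, $w^{\eps_n}$ converges uniformly to a Lipschitz function $w_\infty(y)$.

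Since $\phi_t(z_0)+H^{\vis}(z_0,p)<0$, Lemma~\ref{lem:ptf} gives $\mathcal L^{\eps_n}(\phi+\tilde w^{\eps_n})\le-\eta<0$ in a fixed neighborhood of $z_0$. By Lemma~\ref{lem:limsub}, $\phi+w_\infty$ is a strict $R^{\vis}$-subsolution there. By Lemma~\ref{lem:exch}, $\underline u-\phi-w_\infty$ has a local minimum at $z_0$.

On a small cylinder centered at $z_0$, the function $\phi+\tilde w^{\eps_n}-|z-z_0|^2$ is still a subsolution for large $n$. So $u^{\eps_n}-\phi-\tilde w^{\eps_n}+|z-z_0|^2$ reaches its minimum on the boundary. Comparing with its value at $z_n$ and letting $n\to\infty$, we get a contradiction.

Finally, $\U^{\vis}$ is an Ishii solution by Lemmas~\ref{lem:limsub} and~\ref{lem:perron}(ii). The two inequalities follow from Theorem~\ref{thm:comp}.
\end{proof}

\section{Further Remarks and Counterexamples}

Take $N=2$, $T=1$ and a $1$-Lipschitz function $f$ with $f(0)=0$. Let $\Omega_1=\{x_2>f(x_1)\}$, $\Omega_2=\{x_2<f(x_1)\}$ and
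\[
H_1(p)=\dist(p,\Sigma),\quad\Sigma=[-1,1]\times\{1\},\qquad H_2(p)=|p| .
\]
These Hamiltonians come from the fully controllable data
\[
\BL_1=\{(b,l):|b|\le1,\ |b\cdot e_1|-b\cdot e_2\le l\le2\},\qquad\BL_2=\overline B_1\times\{0\}.
\]
Put $u_0=(x_2-f(x_1))^+$ and $g=\min(u_0,1)$.

\begin{theorem}\label{thm:ex}
{\rm(i)} If $f(s)=|s|$, there is $\Lambda>0$ such that $\U^{\vis}(0,t)\le-\Lambda t<0\le\U^+(0,t)$ for $0<t<1$.

{\rm(ii)} There is a $1$-Lipschitz $f$, smooth outside $0$, for which $u^\eps(0,t)$ has no limit as $\eps\to0$, for any $0<t<1/8$.
\end{theorem}

\begin{proof}
(i) The function $\min(u_0,1-t)$ is an Ishii subsolution. In $\Omega_1$ this follows from convexity, since $Du_0\in\Sigma$ and $H_1(0)=1$. In $\Omega_2$ the function vanishes. On the interface it has no supergradient, because of its convex kink in the $x_2$ direction. So $\U^+(0,t)\ge0$.

Let $\Lambda=H^{\vis}(0,t,0)$, which does not depend on $t$. Staying at the origin gives $\U^{\vis}(0,t)\le-\Lambda t$. Suppose that $\Lambda\le0$. By Lemma~\ref{lem:cell}, some Lipschitz function $w$ with $w(0)=0$ satisfies $\Delta w\ge H(\xi,Dw)\ge0$. Hence $\int_{B_\varrho}H(\xi,Dw)\,d\xi\le C\varrho$.

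Let $w_\infty$ be a limit of $w(\varrho\,\cdot)/\varrho$ as $\varrho\to\infty$. It is subharmonic. By convexity and weak lower semicontinuity, $H(\xi,Dw_\infty)=0$ a.e. So $w_\infty=0$ in $\Omega_2$ and $\partial_2w_\infty=1$ in $\Omega_1$. This forces $w_\infty=\xi_2-|\xi_1|$ in $\Omega_1$, which is not subharmonic. Hence $\Lambda>0$.

(ii) Let $f(s)=\int_0^{|s|}\vartheta$, where $\vartheta(s)=\sin^2(\log\log(e+1/s))$. Then $s|\vartheta'(s)|\le1$, and $s\vartheta'(s)\to0$ as $s\to0$. In the variable $\xi=x/\eps$, the interface is the graph of $F(s)=f(\eps s)/\eps$. We have $|F''(s)|\le1/|s|$, and $F'(s)-\vartheta(\eps)\,\mathrm{sgn}\,s\to0$ in $L^1_{\loc}$ as $\eps\to0$.

First let $\eps\to0$ along a sequence with $\vartheta(\eps)=0$. Let $\tilde F$ be the convolution of $F$ with a fixed even mollifier. Then $|\tilde F'|\le1$, while $\tilde F-F$ and $\tilde F''$ tend to $0$ uniformly on $\R$. The function $w=(\xi_2-\tilde F(\xi_1))^+$ satisfies $-\Delta w\le|\tilde F''|$ in the weak sense. Also $H(\eps\xi,Dw)$ is bounded and vanishes outside the strip between the two graphs, so $\|H(\eps\xi,Dw)\|_r\to0$. By Lemma~\ref{lem:bessel}, we can change $w$ by $o(1)$ in $W^{1,\infty}$ so that $-\Delta w+H(\eps\xi,Dw)\le o(1)$.

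Take $\chi$ from \eqref{chi}, with $x_0=0$, $M'=1$ and $\varrho=1/8$. For $B$ large, $\eps w(x/\eps)-B\chi-o(1)(1+t)$ is a weak subsolution which lies below $u^\eps$ on the parabolic boundary of $B_{1/2}\times(0,1)$. Hence $\liminf u^\eps(0,t)\ge0$ for $t<1/8$.

Now let $\eps\to0$ along a sequence with $\vartheta(\eps)=1$, so that $F(s)\to|s|$ locally uniformly. Take $W$ from Lemma~\ref{lem:cell}(b) for the corner of part (i), with $\lambda=\Lambda/2$ and $K$ large. Outside some ball $B_0$, the function $W_1=K\jb\xi/2+C$ satisfies $-\Delta W_1+H_i(DW_1)\ge\Lambda/2$ for both $i$. Choose $C$ so that $W_1>W$ on $\overline{B_0}$.

The function $\hat W=\min(W,W_1)$ equals $W_1$ outside a compact set. So it satisfies $-\Delta\hat W+H(\eps\xi,D\hat W)\ge\Lambda/2$ weakly, up to an error which tends to $0$ in $L^r$. After correcting it by Lemma~\ref{lem:bessel}, $\eps\hat W(x/\eps)-\Lambda t/4+o(1)$ is a supersolution which lies above $g$ at $t=0$ and tends to $+\infty$ as $|x|\to\infty$. Hence $\limsup u^\eps(0,t)\le-\Lambda t/4$.
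\end{proof}

Cutting $\Omega_2$ into two or three sectors with the same Hamiltonian changes neither \eqref{Ishii} nor \eqref{visc}. So part (i) also gives a triple junction and a cross for which $\U^{\vis}\ne\U^+$.

Part (ii) shows that Theorem~\ref{thm:vis} needs some conical structure. We do not claim that \hyp\Omega{} is the weakest possible assumption. In particular, it excludes cusps and moving interfaces, which we do not treat.

\section{Appendix}

\noindent\textbf{Appendix A. Properties of the Hamiltonians}

\medskip
We set $\|f\|_r=\sup_{\xi}\|f\|_{L^r(B_1(\xi))}$ and $[w]=\|Dw\|_\infty+\|D^2w\|_r$. For the elliptic estimates and maximum principles used below, see \cite[Chapter 9]{GT}.

\begin{lemma}\label{lem:bessel}
If $\|f\|_r<\infty$, there is $\Theta\in W^{2,r}_{\loc}(\R^N)$ with $\Theta-\Delta\Theta=f$ and $\|\Theta\|_{W^{1,\infty}}\le C\|f\|_r$. It has the same translation invariances as $f$.
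\end{lemma}

\begin{proof}
Convolve $f$ with the Bessel kernel. This kernel and its gradient decay exponentially, and they are locally in $L^{r/(r-1)}$ because $r>N$.
\end{proof}

Fix $(x,t)$ with $x\notin\M^N$, and regard correctors as functions on $E_x^\perp$. By homogeneity, assume that $|p|+|\theta|\le1$. For $\xi\in\Omega_i^x$ and $q\in E_x^\perp$, put $F(\xi,q)=h_i(x,t,p+q,\theta)$. Then $F$ is $M$-Lipschitz in $q$, and
\begin{equation}\label{F}
\delta|q|-M\le F(\xi,q)\le M|q|+M .
\end{equation}
Here $\delta>0$ is locally uniform in $(x,t)$, because $q\in E_x^\perp$ has $q'=0$ in any chart containing $x$.

\begin{lemma}\label{lem:cell}
Let $\Lambda=h^{\vis}(x,t,p,\theta)$. Then $|\Lambda|\le M$, and there are constants $C$ and $K_0$, depending only on $\delta,M,N,r$, such that:
\begin{itemize}
\item[\rm(a)] there is a corrector $w$ with $[w]\le C$ and $-\Delta w+F(\xi,Dw)=\Lambda$;
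\item[\rm(b)] for all $K\ge K_0$ and $\lambda<\Lambda$, there is a corrector $W$ with $[W]<\infty$ such that $W-K\jb\xi$ is bounded on $E_x^\perp$ and $-\Delta W+F(\xi,DW)\ge\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
\textsc{Step 1 ---} Suppose that $w$ is Lipschitz and $-\Delta w+\delta|Dw|\le c$. Multiplying by $e^{-\delta|\xi-\xi_0|/2}$ and integrating by parts gives
\begin{equation}\label{L1}
c\ge0,\qquad\int_{B_2(\xi_0)}|Dw|\le Cc\quad\text{for all }\xi_0 .
\end{equation}
Hence $\Lambda\ge-M$, while $w=0$ gives $\Lambda\le M$. Moreover, if $w$ is admissible in the definition of $\Lambda$ at a level $\lambda\le M$, its averages over unit balls are Lipschitz with a constant $C_1=C_1(\delta,M,N)$. So $w\le C_1|\xi|+C_w$. We take $K_0>\max(C_1,1)$.

\smallskip
\noindent\textsc{Step 2 ---} For $\mu>0$ and $K\ge K_0$, we solve
\[
\mu Z-\Delta W+F(\xi,DW)=0,\qquad W=Z+K\jb\xi,
\]
with $Z$ bounded. To do so, solve Dirichlet problems in large balls, with the constants $\pm CK/\mu$ as barriers for $Z$, and use interior estimates. This gives $|\mu Z|\le CK$ and $[W]<\infty$.

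By \eqref{L1}, the $L^1$ norms of $DW$ on balls of radius $2$ are at most $CK$. Since $|\Delta W|\le M|DW|+CK$, the interior $W^{2,r}$ estimate and the Poincar\'e and Sobolev inequalities give
\[
[W]\le C(K+\|DW\|_r)\le C\big(K+[W]^{1-1/r}K^{1/r}\big).
\]
So $[W]\le CK$, uniformly in $\mu$.

\smallskip
\noindent\textsc{Step 3 ---} Let $c_\mu=\inf(-\mu Z)$, so that $-\Delta W+F(\xi,DW)\ge c_\mu$. If $w$ is admissible at a level $\lambda\le M$, then $w-W\to-\infty$ at infinity. The maximum principle therefore excludes $\lambda\le c_\mu$. Hence $c_\mu\le\Lambda\le M$.

If $K_0$ is large enough, \eqref{F} gives $-K\Delta\jb\xi+F(\xi,KD\jb\xi)\ge M+1$ outside a fixed ball $B_0$. There we have $\mu Z-\Delta Z-M|DZ|\le-(M+1)$. Since $Z$ is bounded, the maximum principle gives $\mu Z\le\max(\max_{\overline{B_0}}\mu Z,-M-1)$. But $\sup\mu Z=-c_\mu\ge-M$, so this supremum is reached in $\overline{B_0}$. Thus $|\mu Z(\xi)+c_\mu|\le CK\mu\jb\xi$.

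Along a sequence $\mu\to0$, we have $c_\mu\to c\le\Lambda$, and $W-W(0)$ converges in $C^1_{\loc}$ to a solution $w$ of $-\Delta w+F(\xi,Dw)=c$ with $[w]\le CK$. By the definition of $\Lambda$, $c=\Lambda$. This proves (b), and also (a) on taking $K=K_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ham}]
Write $|P|=|p|+|\theta|$. By \eqref{F}, the values of $h^-$ and $h^{\reg}$ lie in $[-M|P|,M|P|]$. In both cases, the admissible correctors at a level at most $M|P|$ are $C|P|$-Lipschitz; for $h^-$ they are the linear functions $q\cdot\xi$. So the infima are attained. For $h^{\vis}$, Lemma~\ref{lem:cell} gives an optimal corrector with $[w]\le C|P|$.

To prove (R2), let $x$ and $\tilde x$ have the same coordinate $y$ in a chart. The matrix $A=D\Psi(x)^{-1}D\Psi(\tilde x)$ maps the tangent partition at $\tilde x$ onto the one at $x$, and $|A-\mathrm{Id}|\le C\rho$. Covectors $p$ at $x$ and $A^Tp$ at $\tilde x$ have the same coordinates in the chart.

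Let $w$ be an optimal corrector for $(x,t,p,\theta)$. Then $w\circ A$ is a corrector at $\tilde x$. Using it for $(\tilde x,\tilde t,A^Tp,\theta)$ changes the first-order terms by at most $C\rho|P|+\omega(\rho)|\theta|$. This proves (R2) for $h^-$ and $h^{\reg}$. For $h^{\vis}$, we have $\Delta(w\circ A)=(\Delta w)\circ A+f$ with $\|f\|_r\le C\rho|P|$. Adding the function $\Theta$ of Lemma~\ref{lem:bessel} removes $f$, at a cost of $C\rho|P|$.

By the minimax theorem, $h^-$ is the support function of $R^-$. Admissible correctors for $h^{\vis}$ can be added and multiplied by positive numbers. So $h^{\vis}$ is sublinear in $(p,\theta)$, and it is the support function of a compact convex set $R^{\vis}(x,t)$. Linear correctors show that $h^{\vis}\le h^-$. Finally, average the inequality defining $h^{\vis}$ over a ball of radius $\varrho$ contained in the cone $\Omega_i^x$. The average of $\Delta w$ is $O(1/\varrho)$, so Jensen's inequality gives $h^{\vis}\ge\min_{q\in E_x^\perp}h_i(x,t,p+q,\theta)$. These two bounds are (R1).
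\end{proof}

\medskip
\noindent\textbf{Appendix B. Regularization of subsolutions}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Let $u$ be a subsolution at level $-\eta$ such that $u-v$ has a strict local maximum at $z_0$. In a chart at $x_0$, following \cite{BBC2}, define
\[
u_\alpha(\zeta,y)=\max_{\tilde\zeta}\big\{u(\tilde\zeta,y)-\alpha^{-2}e^{Kt}|\zeta-\tilde\zeta|^2\big\},
\]
where $\tilde\zeta$ ranges over a small closed ball. For a maximizer $\tilde\zeta$, we have $\rho=|\zeta-\tilde\zeta|=O(\alpha)$. So maximizers are interior when $(\zeta,y)$ lies in a fixed smaller box and $\alpha$ is small. Put $\Gamma=2\alpha^{-2}e^{Kt}\rho$.

Let $(p_t,p)$ be a supergradient of $u_\alpha$ at $(\zeta,y)$, either in the whole space or relative to the stratum. In the second case we take $p$ tangent to the stratum. Since the strata are invariant in $x'$, the vector $(p_t+K\rho\Gamma/2,\,p)$ is a supergradient of $u$ at $(\tilde\zeta,y)$ of the same kind, and $|(p_t+K\rho\Gamma/2,\,p')|=\Gamma$. By \eqref{coer} or \eqref{N}, $|p|\le C(1+\Gamma)$, with $C$ independent of $K$ and $\alpha$.

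For fixed $\alpha$, the supergradients of $u_\alpha$ are therefore bounded, and $u_\alpha$ is Lipschitz. Let $G$ denote the Hamiltonian of the class, that is, $\min_{i\in I(x)}H_i$ in Ishii's case. By (R2),
\[
p_t+G(x,t,p)\le-\eta-\tfrac12K\rho\Gamma+C\rho(1+\Gamma)+\omega(\rho)\le-\eta/2,
\]
provided that $K\ge2C$ and $\alpha$ is small. So $u_\alpha$ is a strict subsolution. Finally, $u_\alpha$ decreases to $u$ as $\alpha\to0$. Hence $u_\alpha-v$ has local maxima at points which tend to $z_0$.
\end{proof}

\end{document}
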